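\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\hnu}{\hat\nu}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\V}{\mathcal V}
\newcommand{\Sy}{\mathcal S}
\newcommand{\W}{W^T_{L_k}}

\begin{document}

\title[Quasi-particle bases from lowest terms]{A short proof of the quasi-particle basis theorem for principal subspaces of types $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butorac and Sadowski determined quasi-particle bases and characters of the principal subspaces of the standard modules $L^{\hnu}(k\Lambda_0)$, $k\geq 1$, in types $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$. We give a short proof, uniform in the type, by identifying the basis monomials with the lowest terms of matrix coefficients of vertex operators.
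\end{abstract}

\maketitle

\section{Introduction}

Principal subspaces go back to Feigin and Stoyanovsky \cite{FS}, who described their duals as spaces of symmetric functions. Georgiev \cite{G} gave monomial bases in type $A_l^{(1)}$, written in terms of quasi-particles. For twisted affine Lie algebras the theory was set up by Calinescu, Lepowsky and Milas \cite{CLM}, and the basic modules of the four types in our title were treated by Penn and Sadowski \cite{PS1}--\cite{PS2}.

Butorac and Sadowski \cite{BS} obtained bases and characters of the principal subspaces $\W\subset L^{\hnu}(k\Lambda_0)$ of these types at every level. Their bases are the starting point of \cite{OT}, and were extended to rectangular highest weights in \cite{BK}. The proofs in \cite{BS} and \cite{BK} follow Georgiev's method. For spanning, relations among quasi-particles are solved by inverting a matrix of binomial coefficients, and monomials are then straightened inductively. For independence, quasi-particles are removed one at a time with shift maps $\Delta^T$ and lattice operators $e_\alpha$, and the difference conditions are checked again after each removal.

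Our purpose is to prove the theorem of \cite{BS} without these steps. We collect the monomial vectors of a charge-type $\bn$ in a generating series $X_\bn$ and prove that
\begin{equation}\label{key}
\{\phi(X_\bn)\ :\ \phi(X_{\bn'})=0\text{ for all }\bn'>\bn\}=G_\bn\Sy_\bn .
\end{equation}
Here $\phi$ runs over the graded dual of the ambient module, $G_\bn$ is an explicit product, and $\Sy_\bn$ is a ring of partially symmetric polynomials. The difference conditions of \cite{BS} describe exactly the lowest terms of the elements of $G_\bn\Sy_\bn$. Spanning then follows at once from the inclusion $\subset$ in \eqref{key}, and linear independence from the inclusion $\supset$.

Several ideas are taken from earlier work. The left side of \eqref{key} comes from the Gordon filtration of \cite{FS}. Closest to our argument is the paper of Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT}. They compute the quotients of this filtration for $\widehat{\mathfrak{sl}}_2$ and for an abelian subalgebra of $\widehat{\mathfrak{sl}}_3$ by means of matrix coefficients of vertex operators, and they outline the untwisted simply-laced case. They start from an algebra given by generators and relations, degenerate its currents, and obtain characters. We need neither a presentation nor a degeneration, since a single normal ordering formula gives both inclusions, including the bound on the poles. The projection in Section 5 is Georgiev's \cite{G}. The identity behind Lemma \ref{zeros} is the usual source of relations among quasi-particles (cf.\ \cite{FS}, \cite{G}, \cite{JP}, \cite{BS}), and reading off a basis from extreme terms is a familiar Gr\"obner basis device. What we add is the twisted formula \eqref{key} and the direct deduction of the quasi-particle basis from it. The only representation theory we assume is the standard construction of the modules, recalled in Section 2.

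To state the result, we attach to each type a number $d$ and constants $\rho_1,\dots,\rho_d$:
\[
\begin{array}{c|c|c|c|c}
 & A_{2l-1}^{(2)},\ l\ge2 & D_l^{(2)},\ l\geq 4 & E_6^{(2)} & D_4^{(3)}\\[2pt] \hline
d & l & l-1 & 4 & 2\\[2pt]
(\rho_1,\dots,\rho_d) & (\frac12,\dots,\frac12,1) & (1,\dots,1,\frac12) & (\frac12,\frac12,1,1) & (\frac13,1)
\end{array}
\]
Put $\mu_i=\max\{\rho_{i-1},\rho_i\}$ for $2\le i\le d$, and
\[
Q(r_1,\dots,r_d)=\sum_{i=1}^d\rho_ir_i^2-\sum_{i=2}^d\mu_ir_{i-1}r_i,\qquad (x;x)_r=\prod_{j=1}^r(1-x^j).
\]

\begin{thm}[Butorac--Sadowski]\label{main}
In each of the four types and for every $k\geq1$, the set $\mathcal B$ of quasi-particle monomial vectors defined by \eqref{B1}--\eqref{B2} is a basis of $\W$. Moreover,
\begin{equation}\label{char}
\operatorname{ch}\W=\sum_{\substack{r_i^{(1)}\geq\dots\geq r_i^{(k)}\geq0\\ 1\le i\le d}}
\frac{q^{\sum_{s=1}^kQ(r_1^{(s)},\dots,r_d^{(s)})}}
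{\prod_{i=1}^d\prod_{s=1}^k(q^{\rho_i};q^{\rho_i})_{r_i^{(s)}-r_i^{(s+1)}}}
\prod_{i=1}^dy_i^{r_i^{(1)}+\dots+r_i^{(k)}},
\end{equation}
where $r_i^{(k+1)}=0$.
\end{thm}

In type $E_6^{(2)}$ this corrects a misprinted coefficient; see Remark \ref{misprint}.

\section{Preliminaries}

\subsection{Dynkin diagram automorphisms}
Let $\g$ be the simple Lie algebra of type $A_{2l-1}$, $D_l$ or $E_6$. We identify its Cartan subalgebra $\h$ with $\h^*$ by the invariant form for which roots have square length $2$. Let $\nu$ be the diagram automorphism of order $v\in\{2,3\}$ which defines the twisted type, and let $\hnu$ be its lift to $\g$, with $\hnu x_\alpha=x_{\nu\alpha}$ for simple roots $\alpha$.

We number the simple roots as in \cite{BS}. Then $\alpha_1,\dots,\alpha_d$ form a chain in the diagram and represent the $\nu$-orbits, and the orbit of $\alpha_i$ has $1/\rho_i$ elements. We call $1,\dots,d$ the \emph{colors}. For colors $i,j$ and $0\le p<v$, the diagrams show that
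\begin{equation}\label{inner}
\langle\nu^p\alpha_i,\alpha_j\rangle=
\begin{cases}
2&\text{if $i=j$ and $\nu^p\alpha_i=\alpha_i$},\\
-1&\text{if $|i-j|=1$, and either $p=0$ or $\nu$ fixes $\alpha_i$ or $\alpha_j$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Fix a primitive $v$-th root of unity $\eta$. For $x\in\g$ let $x_{(n)}=\frac1v\sum_{p=0}^{v-1}\eta^{-np}\hnu^px$ be its component in the $\eta^n$-eigenspace $\g_{(n)}$ of $\hnu$. The twisted affine Lie algebra $\hat\g[\hnu]$ is spanned by a central element $c$ and the elements $x(m)=x_{(vm)}\otimes t^m$, $m\in\frac1v\ZZ$, with
\[
[x(m),y(n)]=[x_{(vm)},y_{(vn)}]\otimes t^{m+n}+m\langle x_{(vm)},y_{(vn)}\rangle\delta_{m+n,0}\,c .
\]
The elements $\alpha_i(m)$ and $x_{\alpha_i}(m)$ are nonzero exactly when $m\in\rho_i\ZZ$. Since $\nu$ permutes the simple roots, the nonzero vectors among the $(\alpha_i)_{(n)}$, $1\le i\le d$, form a basis of $\h_{(n)}$. We use the currents
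\[
x_i(z)=\sum_{m\in\rho_i\ZZ}x_{\alpha_i}(m)z^{-m},
\]
which are $z$ times the usual twisted vertex operators. They satisfy
\begin{equation}\label{local}
[x_i(z),x_i(z')]=0,\qquad (z-z')[x_i(z),x_j(z')]=0 .
\end{equation}
The first relation holds because no sum of two roots in the orbit of $\alpha_i$ is a root. The second holds because $[x_{\alpha_i}(m+1),x_{\alpha_j}(n)]=[x_{\alpha_i}(m),x_{\alpha_j}(n+1)]$.

\subsection{The twisted module $V_L^T$}
We recall Lepowsky's realization of the basic module (\cite{L}; see also \cite[Sections 2--3]{CLM}):
\[
L^{\hnu}(\Lambda_0)\cong V_L^T=S[\nu]\otimes U_T .
\]
The Fock space $S[\nu]$ is the polynomial ring in the independent variables $\alpha_i(-m)$, where $1\le i\le d$ and $m\in\rho_i\ZZ_{>0}$. The space $U_T$ is graded by $\h_{(0)}$-weights and carries invertible operators $e_{\alpha_i}$ which add $(\alpha_i)_{(0)}$ to the weight. The highest weight vector $\mathbf 1_T\in 1\otimes U_T$ has weight $0$. The currents act by
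\[
x_i(z)=c_i\,E_i^-(z)E_i^+(z)\,e_{\alpha_i}z^{(\alpha_i)_{(0)}+\rho_i},\qquad
E_i^\pm(z)=\exp\Bigl(-\sum_{\pm m>0}\frac{\alpha_i(m)}{m}z^{-m}\Bigr),
\]
with constants $c_i\neq0$.

For $m>0$ we have $[\alpha_i(m),\alpha_j(-m)]=\frac mv\sum_p\eta^{-vmp}\langle\nu^p\alpha_i,\alpha_j\rangle$. Hence moving $E_i^+(z)z^{(\alpha_i)_{(0)}}$ to the right of $E_j^-(z')e_{\alpha_j}$ produces the factor
\[
g_{ij}(z,z')=\prod_{p=0}^{v-1}\bigl(z^{1/v}-\eta^{-p}z'^{\,1/v}\bigr)^{\langle\nu^p\alpha_i,\alpha_j\rangle},
\]
expanded in nonnegative powers of $z'$. By \eqref{inner},
\begin{equation}\label{g}
g_{ij}(z,z')=
\begin{cases}
(z^{\rho_i}-z'^{\,\rho_i})^2&\text{if }i=j,\\
(z^{\mu}-z'^{\,\mu})^{-1},\ \ \mu=\max\{\rho_i,\rho_j\},&\text{if }|i-j|=1,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Given colors $i_1,\dots,i_N$, we abbreviate
\[
w_a=z_a^{\rho_{i_a}},\qquad g_{ba}=g_{i_bi_a}(z_b,z_a)\quad(a<b).
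\]
Normal ordering then gives
\begin{equation}\label{levelone}
x_{i_N}(z_N)\cdots x_{i_1}(z_1)\mathbf 1_T=\prod_aw_a\prod_{a<b}g_{ba}\prod_aE^-_{i_a}(z_a)\,u,
\end{equation}
where $u=\bigl(\prod_ac_{i_a}\bigr)e_{\alpha_{i_N}}\cdots e_{\alpha_{i_1}}\mathbf 1_T$ is nonzero and has weight $\sum_a(\alpha_{i_a})_{(0)}$. Note that $E^-_{i_a}(z_a)$ is a power series in $w_a$.

\subsection{Higher levels}
The vector $v_L=\mathbf 1_T^{\otimes k}$ generates a copy of $L^{\hnu}(k\Lambda_0)$ in $\V=(V_L^T)^{\otimes k}$ (cf.\ \cite{K}). A superscript $[s]$ indicates action on the $s$-th factor, so that $x_i(z)=\sum_{s=1}^kx_i^{[s]}(z)$ on $\V$.

The space $\V$ is graded by $\h_{(0)}$-weight and by \emph{energy}. The vector $v_L$ has energy $0$, an operator $x(m)$ adds $-m$ to the energy, and no energy is negative. Let $\V'$ be the space of linear forms on $\V$ which vanish on all but finitely many homogeneous components.

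Every vector is killed by $x(m)$ for large $m$. So if a linear form is applied to a product of currents acting on $v_L$, with variables $z_N,\dots,z_1$ from left to right, the result lies in the field
\[
K_N=\CC((z_N^{1/v}))\cdots((z_1^{1/v})).
\]
Its elements are Laurent series in $z_1^{1/v}$ whose coefficients are Laurent series in $z_2^{1/v}$, and so on. The expansion of $g_{ba}$ chosen above is its expansion in $K_N$.

\section{Principal subspaces}

Let $\n$ be the sum of the positive root spaces of $\g$, and let $\overline\n[\hnu]$ be the span of the $x(m)$ with $x\in\n$. The \emph{principal subspace} is $\W=U(\overline\n[\hnu])v_L$.

\subsection{Properties of $\W$}

\begin{lem}\label{ordered}
$\W$ is spanned by the coefficients of the series $x_{i_N}(z_N)\cdots x_{i_1}(z_1)v_L$ with $N\geq0$ and $i_1\le\dots\le i_N$.
\end{lem}

\begin{proof}
The height components $\n_h$ of $\n$ are $\hnu$-stable, and $\n_{h+1}=[\n_1,\n_h]$. Taking $\hnu$-eigencomponents, we see that the $x_{\alpha_i}(m)$ generate $\overline\n[\hnu]$. So the claim holds if the colors are allowed in any order.

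Let $\phi$ be a linear form which kills all the ordered series, and let $F\in K_N$ be its value on an arbitrary one. By \eqref{local}, reordering the currents does not change $F\prod_{a<b}(z_b-z_a)$, so this product is zero. As $K_N$ is a field, $F=0$.
\end{proof}

\subsection{Twisted quasi-particles}
Currents of one color commute, so their powers are defined. The \emph{twisted quasi-particles} $x_{n\alpha_i}(m)$ of color $i$ and charge $n$ are given by
\[
x_i(z)^n=\sum_{m\in\rho_i\ZZ}x_{n\alpha_i}(m)z^{-m}.
\]
They are the operators $x^{\hnu}_{n\alpha_i}(m)$ of \cite{BS}, since $Y^{\hnu}(x_{\alpha_i}(-1)^n\mathbf 1,z)=Y^{\hnu}(x_{\alpha_i}(-1)\mathbf 1,z)^n$ by \cite{Li}.

A \emph{charge-type} $\bn$ consists of a partition $n_{1,i}\geq n_{2,i}\geq\cdots$, possibly empty, for each color $i$. Its \emph{dual-charge-type} and \emph{color-type} are given by
\[
r_i^{(s)}=\#\{p:n_{p,i}\geq s\},\qquad r_i=\sum_pn_{p,i}.
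\]
We list the indices $(p,i)$ of the nonzero parts by increasing $i$ and then by increasing $p$, and rename them $a=1,\dots,N$. Thus $a$ has a color $i_a$ and a charge $n_a$. A \emph{block} is the set of all indices of a given color and charge; it is an interval. The finitely many charge-types of a given color-type are ordered lexicographically by $(n_1,n_2,\dots)$. The notation $\bn'>\bn$ always includes equality of the color-types.

Put
\[
X_\bn=x_{i_N}(z_N)^{n_N}\cdots x_{i_1}(z_1)^{n_1}v_L,\qquad
b(\bn,\bm)=x_{n_N\alpha_{i_N}}(m_N)\cdots x_{n_1\alpha_{i_1}}(m_1).
\]
The vector $b(\bn,\bm)v_L\in\W$ is the coefficient of $z_1^{-m_1}\cdots z_N^{-m_N}$ in $X_\bn$.

\begin{lem}\label{expansion}
We have
\begin{equation}\label{X}
X_\bn=\prod_aw_a^{n_a}\sum_{S}\ \prod_{a<b}g_{ba}^{|S_a\cap S_b|}\ \prod_a\prod_{s\in S_a}E_{i_a}^{-}(z_a)^{[s]}\,u_S .
\end{equation}
Here $S=(S_1,\dots,S_N)$ runs over the families of subsets of $\{1,\dots,k\}$ with $|S_a|=n_a$, and $u_S\in U_T^{\otimes k}$ is a nonzero tensor whose $s$-th factor has weight $\sum_{a:\,s\in S_a}(\alpha_{i_a})_{(0)}$. In particular, $X_\bn=0$ if some $n_a>k$.
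\end{lem}

\begin{proof}
Give each of the $\sum_an_a$ currents its own variable, substitute $x_i=\sum_sx_i^{[s]}$, and apply \eqref{levelone} in each tensor factor. Then set the $n_a$ variables belonging to $a$ equal to $z_a$. This can be done factor by factor, because only variables of equal color are identified, while the geometric series are in ratios of a variable of lower color to one of higher color. A term in which two currents belonging to $a$ act on the same tensor factor contains $g_{i_ai_a}(z_a,z_a)=0$. The other terms give each $S$ exactly $\prod_an_a!$ times, and we absorb this number in $u_S$.
\end{proof}

\section{Combinatorial bases}

Define
\[
G_\bn=\prod_aw_a^{n_a}\prod_{a<b}g_{ba}^{\min\{n_a,n_b\}}\in K_N,
\]
and let $\Sy_\bn$ be the ring of polynomials in $w_1,\dots,w_N$ which are symmetric in the variables of each block.

\subsection{Relations among twisted quasi-particles}

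\begin{lem}\label{zeros}
Let $\phi\in\V'$ kill $X_{\bn'}$ for all $\bn'>\bn$. If $a<b$ have the same color, then
\[
\partial_{w_b}^{\,j}\phi(X_\bn)\big|_{w_b=w_a}=0\qquad\text{for }0\le j<2n_b .
\]
\end{lem}

\begin{proof}
Let $i$ be the common color. Form $\bn'$ by replacing the parts $n_a\geq n_b$ with one part $n_a+1$ and $n_b-1$ parts equal to $1$. The parts larger than $n_a+1$ are unchanged and there is one more part $n_a+1$, so $\bn'>\bn$.

Regard $x=x_i(z)$ as a series in $w=z^{\rho_i}$, and let $\partial=d/dw$. By the Leibniz rule, $\partial^j(x^{n_b})$ is a sum of products of $n_b$ derivatives of $x$ whose orders add up to $j<2n_b$. Each product therefore has a factor $x$ or $\partial x$. Multiplied by $x^{n_a}$, this factor becomes
\[
x^{n_a+1}\qquad\text{or}\qquad\tfrac1{n_a+1}\,\partial(x^{n_a+1}).
\]
Since the currents of color $i$ commute, $\partial^j_{w_b}X_\bn|_{w_b=w_a}$ is a linear combination of series obtained from $X_{\bn'}$ by differentiating and then identifying variables of color $i$. Each coefficient of such a series is a finite linear combination of coefficients of $X_{\bn'}$, so $\phi$ kills it.
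\end{proof}

\begin{prop}\label{upper}
If $\phi\in\V'$ kills $X_{\bn'}$ for all $\bn'>\bn$, then $\phi(X_\bn)\in G_\bn\Sy_\bn$.
\end{prop}

\begin{proof}
Let $D=\prod_{i_b=i_a+1}g_{ba}^{-\min\{n_a,n_b\}}$. By \eqref{g}, $D$ is a polynomial in $w_1,\dots,w_N$, and
\[
DG_\bn=\prod_aw_a^{n_a}\prod_{a<b,\ i_a=i_b}(w_b-w_a)^{2n_b}.
\]
In \eqref{X} we have $|S_a\cap S_b|\le\min\{n_a,n_b\}$, and $\phi$ kills all but finitely many coefficients of the exponentials applied to $u_S$. Hence $P=D\,\phi(X_\bn)$ is a polynomial in $w_1,\dots,w_N$ divisible by $\prod_aw_a^{n_a}$.

By Lemma \ref{zeros}, $P$ is also divisible by $(w_b-w_a)^{2n_b}$ whenever $a<b$ and $i_a=i_b$. These divisors are pairwise coprime, so $P=DG_\bn f$ for a polynomial $f$. Both $P$ and $DG_\bn$ are symmetric in each block, and therefore $f\in\Sy_\bn$.
\end{proof}

\subsection{The spanning set}
For $a=(p,i)$ put
\begin{equation}\label{delta}
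\delta_{p,i}=(2p-1)\rho_in_{p,i}-\mu_i\sum_{p'}\min\{n_{p',i-1},n_{p,i}\},
\end{equation}
where the last term is absent if $i=1$. Let $B$ be the set of monomials $b(\bn,\bm)$ with all charges at most $k$ and
\begin{alignat}{2}
&m_{p,i}\in\rho_i\ZZ,\qquad m_{p,i}\le-\delta_{p,i}&\qquad&\text{for all }(p,i),\label{B1}\\
&m_{p+1,i}\le m_{p,i}-2\rho_in_{p,i}&&\text{if }n_{p+1,i}=n_{p,i}.\label{B2}
\end{alignat}
Let $\mathcal B=\{bv_L:b\in B\}$. Since $\sum_{p'<p}\min\{n_{p,i},n_{p',i}\}=(p-1)n_{p,i}$, these are the four sets of \cite[Section 4]{BS}, written uniformly.

The \emph{lowest exponent} of a nonzero $F\in K_N$ is the lexicographically least $(e_1,\dots,e_N)$ such that $z_1^{e_1}\cdots z_N^{e_N}$ occurs in $F$. Lowest exponents add under multiplication.

\begin{lem}\label{lowest}
Suppose that all charges of $\bn$ are at most $k$. Then $b(\bn,\bm)\in B$ if and only if $-\bm$ is the lowest exponent of a nonzero element of $G_\bn\Sy_\bn$.
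\end{lem}

\begin{proof}
For $a<b$ and $\mu>0$ the lowest term of $z_b^\mu-z_a^\mu$ is $z_b^\mu$. So by \eqref{g} the lowest exponent of $G_\bn$ is $\delta=(\delta_a)$.

The lowest exponents of nonzero elements of $\Sy_\bn$ are the vectors $e$ such that
\begin{equation}\label{e}
e_a\in\rho_{i_a}\ZZ_{\geq0},\qquad e_a\le e_{a+1}\ \text{ if $a$ and $a+1$ lie in one block.}
\end{equation}
Indeed, if the inequality fails, exchanging $z_a$ and $z_{a+1}$ gives a lower term. Conversely, such an $e$ is the lowest exponent of the orbit sum of $z^e$.

Finally, $\delta_a\in\rho_{i_a}\ZZ$, and $\delta_{a+1}-\delta_a=2\rho_{i_a}n_a$ inside a block. Hence \eqref{B1}--\eqref{B2} are exactly the conditions \eqref{e} for $e=-\bm-\delta$.
\end{proof}

\begin{prop}\label{span}
The set $\mathcal B$ spans $\W$.
\end{prop}

\begin{proof}
The space $\W$ is graded and the vectors of $\mathcal B$ are homogeneous. So it suffices to show that a form $\phi\in\V'$ which does not kill $\W$ does not kill $\mathcal B$.

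By Lemma \ref{ordered}, $\phi(X_\bn)\neq0$ for some $\bn$. Take the largest such $\bn$ of that color-type. Its charges are at most $k$ by Lemma \ref{expansion}, and $\phi(X_\bn)\in G_\bn\Sy_\bn$ by Proposition \ref{upper}. If $-\bm$ is the lowest exponent of $\phi(X_\bn)$, then $\phi(b(\bn,\bm)v_L)\neq0$, and $b(\bn,\bm)\in B$ by Lemma \ref{lowest}.
\end{proof}

\section{Proof of linear independence}

\subsection{The projection $\pi_\bn$}
Fix a charge-type $\bn$ with all charges at most $k$. Let $\pi_\bn$ be the weight projection of $\V$ onto the subspace in which the $s$-th tensor factor has weight $\sum_ir_i^{(s)}(\alpha_i)_{(0)}$ for every $s$.

\begin{prop}\label{lower}
For every $f\in\Sy_\bn$ there is $\phi\in\V'$ such that $\phi(X_\bn)=G_\bn f$ and $\phi(X_{\bn'})=0$ for all $\bn'>\bn$.
\end{prop}

\begin{proof}
Let $\bn'\geq\bn$, and consider a term $S$ of the expansion \eqref{X} of $X_{\bn'}$. The $(\alpha_i)_{(0)}$ are linearly independent. So $\pi_\bn$ keeps this term if, for all $i$ and $s$, the number $s$ lies in exactly $r_i^{(s)}$ of the sets $S_a$ of color $i$, and it kills the term otherwise.

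Suppose that the term is kept. We show by induction on $a$ that $n'_a=n_a$ and $S_a=\{1,\dots,n_a\}$. Assume this for the indices before $a$. Then $a$ has the same color $i$ in $\bn'$ as in $\bn$, and $|S_a|=n'_a\geq n_a$. If $s>n_a$, all $r_i^{(s)}$ indices of $\bn$ with color $i$ and charge at least $s$ come before $a$. Their sets already contain $s$, so $s\notin S_a$. Thus $S_a\subset\{1,\dots,n_a\}$, and equality follows.

Consequently $\pi_\bn X_{\bn'}=0$ for $\bn'>\bn$. In $X_\bn$ exactly the term with $S_a=\{1,\dots,n_a\}$ for all $a$ is kept, so
\[
\pi_\bn X_\bn=G_\bn\exp\Bigl(\sum_{i=1}^d\sum_{s=1}^k\sum_{m\in\rho_i\ZZ_{>0}}\frac{p_{i,s,m}}{m}\,\alpha_i(-m)^{[s]}\Bigr)u_S,
\qquad p_{i,s,m}=\sum_{i_a=i,\ n_a\geq s}z_a^m .
\]
The $\alpha_i(-m)^{[s]}$ are independent variables of the polynomial ring $S[\nu]^{\otimes k}$, and $u_S\neq0$. Extracting the coefficient of a monomial in these variables, applied to $u_S$, gives a nonzero multiple of $G_\bn$ times the corresponding monomial in the $p_{i,s,m}$. Composing such coefficient forms with $\pi_\bn$ and taking linear combinations, we obtain the required $\phi$ whenever $f$ is a polynomial in the $p_{i,s,m}$.

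Put $p_{i,k+1,m}=0$. The differences $p_{i,s,m}-p_{i,s+1,m}$, $m\in\rho_i\ZZ_{>0}$, are all the power sums of the variables $w_a$ in the block of color $i$ and charge $s$. These generate $\Sy_\bn$.
\end{proof}

Propositions \ref{upper} and \ref{lower} together are the formula \eqref{key}.

\subsection{A proof of linear independence}

\begin{thm}\label{basis}
The vectors $bv_L$, $b\in B$, form a basis of $\W$.
\end{thm}

\begin{proof}
They span by Proposition \ref{span}. Suppose that $\sum_bc_b\,bv_L=0$, where $b$ runs over a finite nonempty subset of $B$ and all $c_b\neq0$. Separating $\h_{(0)}$-weights, we may assume that all these $b$ have one color-type. Let $\bn$ be the least charge-type which occurs. Among the monomials of charge-type $\bn$ which occur, let $b_0=b(\bn,\bm)$ be the one with $-\bm$ lexicographically greatest.

By Lemma \ref{lowest} and Proposition \ref{lower}, there is $\phi\in\V'$ which kills $X_{\bn'}$ for all $\bn'>\bn$ and for which $\phi(X_\bn)$ has lowest exponent $-\bm$. Then $\phi(b_0v_L)\neq0$. Every other monomial in the relation has either a larger charge-type, or charge-type $\bn$ and an exponent below $-\bm$. In both cases $\phi$ kills its vector. Hence $c_{b_0}=0$, a contradiction.
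\end{proof}

\section{Characters of principal subspaces}

The character of $\W$ is
\[
\operatorname{ch}\W=\sum_{m,r_1,\dots,r_d}\dim(\W)_{m;r_1,\dots,r_d}\;q^my_1^{r_1}\cdots y_d^{r_d},
\]
where $(\W)_{m;r_1,\dots,r_d}$ is the component of energy $m$ and weight $\sum_ir_i(\alpha_i)_{(0)}$.

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Theorem \ref{basis}. Charge-types with charges at most $k$ correspond bijectively to the arrays $(r_i^{(s)})$ in \eqref{char}, and $r_i=\sum_sr_i^{(s)}$. The basis vectors of charge-type $\bn$ are indexed by the vectors $e$ in \eqref{e}, and have energy $\sum_a\delta_a+\sum_ae_a$. Counting the boxes of the partitions by columns gives
\[
\sum_p(2p-1)n_{p,i}=\sum_s\bigl(r_i^{(s)}\bigr)^2,\qquad
\sum_{p,p'}\min\{n_{p',i-1},n_{p,i}\}=\sum_sr_{i-1}^{(s)}r_i^{(s)} .
\]
By \eqref{delta}, therefore, $\sum_a\delta_a=\sum_sQ(r_1^{(s)},\dots,r_d^{(s)})$. The block of color $i$ and charge $s$ has $r_i^{(s)}-r_i^{(s+1)}$ elements, so summing $q^{\sum e_a}$ over its entries gives $1/(q^{\rho_i};q^{\rho_i})_{r_i^{(s)}-r_i^{(s+1)}}$. This proves \eqref{char}.
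\end{proof}

In the four types the quadratic form is
\begin{align*}
A_{2l-1}^{(2)}:\quad&Q=\tfrac12\textstyle\sum_{i=1}^{l-1}r_i^2+r_l^2-\tfrac12\sum_{i=2}^{l-1}r_{i-1}r_i-r_{l-1}r_l,\\
D_l^{(2)}:\quad&Q=\textstyle\sum_{i=1}^{l-2}r_i^2+\tfrac12r_{l-1}^2-\sum_{i=2}^{l-1}r_{i-1}r_i,\\
E_6^{(2)}:\quad&Q=\tfrac12r_1^2+\tfrac12r_2^2+r_3^2+r_4^2-\tfrac12r_1r_2-r_2r_3-r_3r_4,\\
D_4^{(3)}:\quad&Q=\tfrac13r_1^2+r_2^2-r_1r_2 .
\end{align*}

\begin{rem}\label{misprint}
In the March 2018 arXiv version of \cite{BS}, the $E_6^{(2)}$ character is printed with $-r_1^{(s)}r_2^{(s)}$ in place of $-\frac12r_1^{(s)}r_2^{(s)}$. The basis given there agrees with ours and yields the coefficient $-\frac12$. The printed coefficient would produce a term $q^0y_1y_2$, which is impossible because the energy zero part of $\W$ is $\CC v_L$. The other three formulas agree with \eqref{char} as printed.
\end{rem}

\end{document}
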